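\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ci}{\mathcal{C}^\infty}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\check{\mathcal{P}}}
\newcommand{\cH}{\mathcal{H}^\hbar}
\newcommand{\cK}{\check{\mathcal{H}}^\hbar}
\newcommand{\cE}{\mathcal{E}^\hbar}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fr}{\mathbf{e}}
\newcommand{\BKS}{\mathrm{BKS}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
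\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Toeplitz Operators on Compact Lagrangian Fibrations]{Toeplitz Operators in Real Polarizations on Compact Lagrangian Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung and Yau showed that Toeplitz-type operators for the two coordinate polarizations of a flat symplectic torus determine a deformation quantization. In this paper, we prove this for every prequantized compact symplectic manifold with a Lagrangian fibration and a transversal real polarization. No flatness is assumed, and the leaves of the second polarization may be non-compact. We identify the star product by its Karabegov form.

When both polarizations are fibrations, we show that the Blattner-Kostant-Sternberg pairing is perfect for small $\hbar$ and intertwines the two quantizations. Its failure to be unitary is given, to all orders in $\hbar$, by the trace density of the star product. We compute the $\hbar^2$ term from the curvature. On surfaces it vanishes only in the flat case.
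\end{abstract}

\maketitle

\section{Introduction}
To quantize a phase space is to replace its functions by operators, and this calls for a rule ordering factors which no longer commute. The basic example is $\R^{2n}$ with $\omega = \sum dy^j \wedge dx^j$. Let $x^j$ act on $L^2(\R^n)$ by multiplication, let $y^j$ act by $\tfrac{\hbar}{2\pi\ii}\partial_{x^j}$, and put every $x$ to the left of every $y$. Composition of operators then becomes
\begin{equation}\label{eq:flat}
f \star g = \sum_I \frac{1}{I!} \left( \frac{\hbar}{2\pi\ii} \right)^{|I|} \frac{\partial^{|I|} f}{\partial y^I} \frac{\partial^{|I|} g}{\partial x^I}.
\end{equation}
Geometrically, the ordering rule is a pair of transversal polarizations.

On a compact K\"ahler manifold the pair is $T^{1,0}X, T^{0,1}X$, and Toeplitz operators realize the corresponding star product asymptotically \cite{BMS, KS, S}. Leung and Yau \cite{LY1} found a real counterpart on $\R^{2n}/\Z^{2n}$ with its two coordinate fibrations, where the star product is (\ref{eq:flat}). This is the flat case of the problem. Like a K\"ahler metric, a pair of transversal real polarizations has a curvature tensor \cite{H}, which need not vanish even for two circle fibrations of a $2$-torus (Appendix \ref{app:examples}). So the description of the underlying manifold in \cite[Appendix A]{LY1} does not reduce the general case to the flat one.

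In this paper, $(X, \omega)$ is a compact connected symplectic manifold of dimension $2n$, and $(L, \nabla)$ is a Hermitian line bundle of curvature $-2\pi\ii\omega$. We fix
\begin{itemize}
\item a \emph{Lagrangian fibration} $\mu: X \to M$, i.e.\ a surjective submersion with connected Lagrangian fibres, giving the polarization $\cP = \ker d\mu$;
\item an arbitrary involutive Lagrangian subbundle $\cQ$ with $TX = \cP \oplus \cQ$.
\end{itemize}
For $\hbar = \tfrac{1}{k}$, the quantum Hilbert space $\cH$ is spanned by the Bohr-Sommerfeld states of $L^{\otimes k}$ on the fibres of $\mu$. By testing against local $\cQ$-polarized sections, we obtain a projection $\Pi^\hbar$ onto $\cH$ for all $k$ beyond some $k_0$. The Toeplitz operators are $Q^\hbar_f s = \Pi^\hbar(fs)$. The construction uses a cut-off radius, whose choice changes $Q^\hbar_f$ only by $O(\hbar^\infty)$.

Let $\varrho$ be the Ricci form (\ref{eq:ricci}) of the pair of polarizations, and let $\star_N$ denote the truncation of a star product after the $\hbar^N$ term. Our first main result is the following.

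\begin{theorem}\label{thm:1}
Let $\star$ be the star product with separation of variables in $(\cQ, \cP)$ whose Karabegov form is $\tfrac{2\pi\ii}{\hbar}\omega + \tfrac12 \varrho$. For every $N \geq 0$ there are $C, r > 0$ such that
\begin{equation}\label{eq:main}
\left\lVert Q^\hbar_f \circ Q^\hbar_g - Q^\hbar_{f \star_N g} \right\rVert \leq C \lVert f \rVert_{\mathcal{C}^r} \lVert g \rVert_{\mathcal{C}^r} \hbar^{N+1}
\end{equation}
for all $f, g \in \Ci(X, \mathbb{C})$ and $k \geq k_0$. Moreover $\lVert Q^\hbar_f \rVert \to \sup_X |f|$ as $\hbar \to 0^+$, so no other star product satisfies (\ref{eq:main}).
\end{theorem}

Suppose next that $\cQ$ also comes from a Lagrangian fibration. It then has its own space $\cK$ and operators $\check{Q}^\hbar_f$, and the Blattner-Kostant-Sternberg (BKS) pairing defines a map $B^\hbar: \cK \to \cH$. The projection of \cite{LY1} is built from dual bases for this pairing and needs no cut-off. With curvature, the existence of such bases is already a problem: at each level $k \geq 6$ there are examples in which the pairing is degenerate (Appendix \ref{app:degenerate}). Our second main result settles this for large $k$. Put $f \,\check{\star}\, g = \overline{\bar{g} \star \bar{f}}$.

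\begin{theorem}\label{thm:2}
Assume that $\cQ$ is also tangent to the fibres of a Lagrangian fibration.
\begin{enumerate}
\item The BKS pairing is perfect for all large $k$, and $B^\hbar (B^\hbar)^* = \Id + O(\hbar^2)$.
\item The Toeplitz operators $Q^{\hbar, \BKS}_f$ defined by this pairing equal $Q^\hbar_f + O(\hbar^\infty)$. In particular, Theorem \ref{thm:1} holds for them.
\item There is an isomorphism $\cF = \sum_r \hbar^r \cF_r$ from $\check{\star}$ to $\star$ such that, for all $f$ and $N$,
\[
\Big\lVert B^\hbar \check{Q}^\hbar_f (B^\hbar)^{-1} - \sum_{r \leq N} \hbar^r Q^\hbar_{\cF_r f} \Big\rVert = O(\hbar^{N+1}).
\]
\end{enumerate}
\end{theorem}

On the flat torus, $B^\hbar$ is unitary and the expansion of $\tr Q^\hbar_f$ has a single term. Our third main result shows that in general both statements are corrected by one and the same series. With the curvature quantities and the Laplacian $\Box$ of Subsection \ref{sub:charts}, set
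\begin{equation}\label{eq:gamma}
\gamma = \frac{1}{96\pi^2} \left( 2\Box\kappa + |\Ric|^2 - |R|^2 \right).
\end{equation}

\begin{theorem}\label{thm:3}
There is a series $\tau = \sum_r \hbar^r \tau_r = 1 + \hbar^2\gamma + O(\hbar^3)$ of smooth functions on $X$ with the following properties.
\begin{enumerate}
\item $\tr Q^\hbar_f$ has the asymptotic expansion $\hbar^{-n} \int_X f \tau\, \omega^n/n!$, and this functional is a trace for $\star$.
\item Under the assumption of Theorem \ref{thm:2}, $(B^\hbar (B^\hbar)^*)^{-1}$ has the asymptotic expansion $\sum_r \hbar^r Q^\hbar_{\bar{\tau}_r}$ in operator norm. Consequently
\[
\lim_{\hbar \to 0^+} \hbar^{-2} \left\lVert B^\hbar (B^\hbar)^* - \Id \right\rVert = \sup_X |\gamma|.
\]
If $n = 1$, this limit is zero if and only if the pair of polarizations is flat.
\end{enumerate}
\end{theorem}

On the standard torus, $Q^{\hbar, \BKS}$ is exactly the operator of \cite{LY1}, and these three theorems reduce to Theorems 1.1--1.3 there.

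We now compare with other work. The sequel \cite{LY2} treats toric manifolds with the flat pair given by action-angle coordinates, and its estimates are localized away from the toric divisors. For any nonsingular polarization, Wang and Yau \cite{WY} construct a star product and an exact action of a sheaf of subalgebras on polarized sections; their comparison with Toeplitz-type operators concerns standard tori. The closest result in our generality is due to Yamashita \cite{Y}. She constructs strict deformation quantizations on the same spaces $\cH$ for proper Lagrangian fibre bundles, and relates the induced star products to Fedosov's. Her operators come from a midpoint rule for fibrewise Fourier coefficients and give the Moyal product in the flat model. Thus the existence of some asymptotic action on $\cH$ is not new. The content of Theorem \ref{thm:1} is that multiplying and projecting gives one, together with the identification of its star product to all orders.

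On the formal side, separation of variables and its classifying form are due to Karabegov \cite{K}; see \cite{LTW} for the para-K\"ahler setting. We do not claim $\star$ as a new formal object. Unitarity of the BKS map for linear polarizations of tori is proved in \cite{Ma, BMN}. Semiclassical BKS kernels of nonlinear fibrations are discussed in \cite{R, CMR}. The equality $\dim \cH = \dim \cK$ is known, see \cite{HKY}, although we shall not need it.

The proofs have two stages. In the first, we transport Bohr-Sommerfeld states along $\cQ$ to a single fibre. There they are nearly orthonormal, and a function times one state can be expanded in the neighbouring states. This expresses $Q^\hbar$ locally through the flat operators of \cite{LY1}. In the second stage, we apply Poisson summation over the Bohr-Sommerfeld leaves of $\cQ$ to reduce the global BKS pairing to this local picture.

Section \ref{sec:review} recalls the known cases and fixes definitions. Sections \ref{sec:dq}, \ref{sec:gq} and \ref{sec:fourier} prepare the star product, the pairings and the Fourier estimates respectively. The theorems are proved in Section \ref{sec:bt}, and the appendices contain examples.

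\section{Review of the K\"ahler Case and the Flat Case}\label{sec:review}
If $X$ is K\"ahler and $L$ is holomorphic, the Toeplitz operator of $f$ is multiplication by $f$ followed by orthogonal projection onto $H^0(X, L^{\otimes k})$. These operators satisfy an estimate of the form (\ref{eq:main}) for a unique star product \cite{BMS, S}. Karabegov and Schlichenmaier \cite{KS} showed that it has separation of variables, and that its Karabegov form is a combination of $\omega/\hbar$ and the Ricci form.

On $\R^{2n}/\Z^{2n}$, the space $\cH$ has a basis $\sigma_y$ indexed by $y \in \hbar\Z^n/\Z^n$. For $f = \sum_m \widehat{f}_m(y) e^{2\pi\ii m \cdot x}$, the operator of \cite[Subsection 6.1]{LY1} is
\begin{equation}\label{eq:LY}
\sigma_y \mapsto \sum_{m \in \Z^n} \widehat{f}_m(y)\, \sigma_{y + \hbar m}.
\end{equation}

We now return to the setting of the introduction. Functions are complex valued, and star products are given by bidifferential operators. Local coordinates $(x, y)$ on $X$ are called \emph{product coordinates} if $\cP = \ker dy$ and $\cQ = \ker dx$. The following is the real version of Karabegov's definitions \cite{K}.

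\begin{definition}\label{def:sep}
A star product $\star$ has \emph{separation of variables in} $(\cQ, \cP)$ if, locally, $f \star g = fg$ whenever $f$ depends only on $x$ or $g$ depends only on $y$. It has \emph{Karabegov form} $\Omega$ if in addition, locally, $\Omega = \sum_{i,j} \partial_{x^i}\partial_{y^j}\Psi \, dy^j \wedge dx^i$ and
\begin{equation}\label{eq:kar}
(\partial_{x^j}\Psi) \star g = (\partial_{x^j}\Psi)\, g + \partial_{x^j} g \quad \text{for all } g \text{ and } j.
\end{equation}
\end{definition}

Condition (\ref{eq:kar}) does not depend on the product coordinates or on $\Psi$. Indeed, $\Psi$ is locally unique up to adding a function of $x$ and a function of $y$. Also, associativity gives $(c\zeta) \star g = c\,(\zeta \star g)$ when $c$ depends only on $x$.

\section{Deformation Quantization on Lagrangian Fibrations}\label{sec:dq}

\subsection{Adapted charts}\label{sub:charts}
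Write $\T = \R^n/\Z^n$.

\begin{lemma}\label{lem:chart}
Each point of $M$ has a coordinate neighbourhood $U$, a ball in $\R^n$, with an identification $\mu^{-1}(U) \cong \T \times U$, a unitary frame $\fr$ of $L$ on this set, and a real function $\Phi$ on $\R^n \times U$, such that:
\begin{enumerate}
\item $\mu(x, y) = y$ and $\cQ = \ker dx$;
\item $\Phi(x, y) - x \cdot y$ is $\Z^n$-periodic in $x$, and $\nabla \fr = -2\pi\ii \sum_j \partial_{x^j}\Phi \, dx^j \otimes \fr$;
\item for all $y, y' \in U$, the map
\[
x \mapsto \Theta(x, y, y') = \int_0^1 (\partial_y\Phi)(x, y + t(y' - y)) \, dt
\]
induces an orientation preserving diffeomorphism of $\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fibres are tori by the Arnold-Liouville theorem. As they are compact, $\cQ$ is a complete flat Ehresmann connection. Its leaves trivialize $\mu$ over a ball, which gives (1).

On a fibre, $L$ is flat, hence trivial because $H^2(\T, \Z)$ has no torsion. Choose a unitary frame on one fibre. Extend it by parallel transport along the sets $\{x\} \times U$, on which $L$ is also flat. Then $\nabla\fr = -2\pi\ii \alpha \otimes \fr$, where $\alpha$ is a combination of the $dx^j$ and $d\alpha = \omega$. Since $\alpha$ is closed on each fibre, we have $\alpha = \sum_j \partial_{x^j}\Phi\, dx^j$ with $\Phi = x \cdot I(y) + \phi(x, y)$ and $\phi$ periodic in $x$. Thus
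\[
\omega = \sum_{i,j} \partial_{x^i}\partial_{y^j}\Phi \, dy^j \wedge dx^i,
\]
and the matrix $\partial_x\partial_y\Phi$ is invertible. If $dI_y(v) = 0$ for some $v \neq 0$, then $v \cdot \partial_y\Phi(\cdot, y)$ is a function on $\T$ without critical points, which is impossible. So we may take $I$ as the coordinate $y$, and (2) follows.

We have $\Theta(x + l, y, y') = \Theta(x, y, y') + l$ for $l \in \Z^n$, and $\partial_x\Theta$ is invertible once $U$ is a small enough ball. So $\Theta$ induces a covering of $\T$ homotopic to the identity. This gives (3).
\end{proof}

We call these data an \emph{adapted chart} if they extend, with the same properties, to a larger concentric ball. This can be arranged by shrinking $U$, and it makes the estimates below uniform on $U$. A function is \emph{supported over $U$} if it lies in $\Ci_c(\T \times U)$. Put
\[
\theta = \partial_y\Phi, \qquad \rho = \det \partial_x\theta > 0, \qquad \ell = \log\rho.
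\]
Then $\omega = \sum dy^j \wedge d\theta^j$, so $(\theta, y)$ are action-angle coordinates. The \emph{Ricci form} is
\begin{equation}\label{eq:ricci}
\varrho = \sum_{i,j} \partial_{x^i}\partial_{y^j}\ell \; dy^j \wedge dx^i.
\end{equation}
It is globally defined, because a change of product coordinates multiplies $\rho$ by a function of $x$ and a function of $y$.

We write $\partial_j$ for $\partial/\partial y^j$ at fixed $x$, $\partial'_j$ for $\partial/\partial y^j$ at fixed $\theta$, and $\partial^j$ for $\partial/\partial\theta^j$ at fixed $y$. Repeated indices are summed. With $\Phi_{ij} = \partial_i\partial_j\Phi$ and $\Gamma^a_{ij} = \partial^a\Phi_{ij}$, the chain rule and Jacobi's formula give
\begin{equation}\label{eq:ids}
\partial_i = \partial'_i + \Phi_{ij}\partial^j, \qquad [\partial^a, \partial_i] = \Gamma^a_{ij}\partial^j, \qquad \partial_i\ell = \Gamma^j_{ij}.
\end{equation}
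Define
\[
R^{ab}_{ij} = \partial^a\partial^b\Phi_{ij}, \qquad \Ric^a_i = R^{ab}_{ib} = \partial^a\partial_i\ell, \qquad \kappa = \Ric^i_i, \qquad \Box = \partial^i\partial_i.
\]
Put also $|R|^2 = R^{ab}_{ij}R^{ij}_{ab}$ and $|\Ric|^2 = \Ric^a_i\Ric^i_a$; these contractions may be negative. Two systems of action-angle coordinates are locally related by $\tilde{y} = Ay + c$ and $\tilde{\theta} = {}^tA^{-1}\theta + h(y)$, with $A \in \mathrm{GL}_n(\Z)$. So $\Phi_{ij} = \partial_i\theta^j$ transforms as a tensor up to a function of $y$. Hence $R$ is a tensor, and $\kappa$, $\Box$ and the function $\gamma$ of (\ref{eq:gamma}) are globally defined. The pair of polarizations is \emph{flat} if $R = 0$.

\subsection{The star product}
We construct $\star$ in a form suited to the later estimates. Fix an adapted chart. For $m \in \Z^n$, put $e_m = e^{2\pi\ii m \cdot \theta}$ and $\widehat{a}_m(y) = \int_\T a\, e_{-m} \, d\theta$. Put $D_j = \tfrac{1}{2\pi\ii}\partial^j$. The flat product in action-angle coordinates is
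\[
a \# b = \sum_I \frac{\hbar^{|I|}}{I!} \big( (\partial')^I a \big) (D^I b).
\]
For the moment, let $\hbar$ be a small nonzero real number, and set
\begin{equation}\label{eq:u}
\Psi = \frac{2\pi\ii}{\hbar}\Phi + \frac{\ell}{2}, \qquad u_y(x) = e^{\Psi(x, y)}, \qquad (T_m f)(x, y) = \frac{u_{y + \hbar m}(x)}{u_y(x)} f(x, y + \hbar m).
\end{equation}
By Taylor's formula, $u_{y + \hbar m}/u_y = e_m h_m(\hbar)$, where
\begin{equation}\label{eq:h}
h_m(t) = e^{2\pi\ii\psi_m(t)} \sqrt{\frac{\rho(x, y + tm)}{\rho(x, y)}}, \qquad \psi_m(t) = t \int_0^1 (1 - s)\, m^i m^j \Phi_{ij}(x, y + stm) \, ds.
\end{equation}
So $T_m f$ is smooth at $\hbar = 0$. Its Taylor series, also denoted by $T_m f$, has the form
\[
T_m f = e_m \sum_{r \geq 0} \hbar^r \sum_{|I| \leq 2r} m^I P_{r, I} f.
\]
Here the $P_{r, I}$ are differential operators in $\partial_1, \dots, \partial_n$, with smooth coefficients independent of $m$. Now regard $\hbar$ as formal and define
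\[
f \diamond a = \sum_{r, I} \hbar^r (P_{r, I} f)(D^I a) = \sum_{m \in \Z^n} \widehat{a}_m(y)\, T_m f, \qquad Sa = 1 \diamond a.
\]
The sum over $m$ converges in $\Ci$ at each order in $\hbar$. The coefficients of $S = \sum_r \hbar^r S_r$ are differential operators along the fibres. From (\ref{eq:h}) and (\ref{eq:ids}),
\begin{equation}\label{eq:S1}
S_0 = \Id, \qquad S_1 = \pi\ii\, \Phi_{ij} D_i D_j + \tfrac12 (\partial_j\ell) D_j = \frac{1}{4\pi\ii}\, \partial^i \circ \Phi_{ij} \circ \partial^j.
\end{equation}
Let $E = \sum_r \hbar^r E_r$ be the inverse of $S$.

\begin{proposition}\label{prop:star}
There is a unique star product $\star$ on $X$ with separation of variables in $(\cQ, \cP)$ and Karabegov form $\tfrac{2\pi\ii}{\hbar}\omega + \tfrac12\varrho$. In every adapted chart,
\begin{equation}\label{eq:equiv}
E(f \star g) = Ef \,\#\, Eg.
\end{equation}
\end{proposition}
\begin{proof}
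In an adapted chart, define $f \star g = f \diamond Eg$. By (\ref{eq:u}), $T_qT_p = T_{p+q}$ and $T_q \circ \alpha(y) = \alpha(y + \hbar q) T_q$. These identities pass to Taylor series. For $a = \alpha(y)e_p$ and $b = \beta(y)e_q$, they give
\[
(f \diamond a) \diamond b = \alpha(y + \hbar q)\beta(y)\, T_{p+q} f = f \diamond (a \# b).
\]
By Fourier expansion, the outer equality holds for all $a, b$. Taking $f = 1$ yields (\ref{eq:equiv}), so $\star$ is associative. Since $f \diamond a = f\, Sa + \hbar\, \partial_j f\, D_j a + O(\hbar^2)$, we get
\[
f \star g = fg + \frac{\hbar}{2\pi\ii}\, \partial_j f\, \partial^j g + O(\hbar^2).
\]
As $\Phi_{ij}$ is symmetric, the first order commutator is the same as that of $\#$. So $\star$ deforms the Poisson bracket with the normalization of (\ref{eq:flat}).

If $f$ depends only on $x$, then $P_{r, I} f = f P_{r, I} 1$, so $f \star g = f\, SEg = fg$. If $g$ depends only on $y$, then $f \diamond g = fg$ because $T_0 = \Id$. In that case $Eg = g$, so $f \star g = fg$. Next, $Z_j = \hbar\, e^{-\Psi} \circ \partial_{x^j} \circ e^{\Psi}$ commutes with every $T_m$ and with functions of $y$. Hence $(Z_j 1) \star g = Z_j(1 \star g) = Z_j g$, which is (\ref{eq:kar}).

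For uniqueness on any open set, we use Karabegov's argument. Let $\star'$ be another such product. Fix $g$ and put $Af = f \star g - f \star' g$. By associativity, the formal differential operator $A$ commutes with $x^j$ and $Z_j$. Its first nonzero coefficient, if there is one, therefore commutes with the functions $x^j$ and $\partial_{x^j}\Phi$. These form a local coordinate system, so this coefficient has order zero. It then vanishes, because $A1 = 0$. Thus $A = 0$. In particular, the local products agree on overlaps.
\end{proof}

\section{Geometric Quantization on Lagrangian Fibrations}\label{sec:gq}
From now on $\hbar = \tfrac1k$, except in formal series. We drop the superscript $\hbar$ from operators.

\subsection{The quantum Hilbert space}
Let $M_\hbar$ be the set of $b \in M$ such that $L^{\otimes k}$ has a nonzero parallel section on $X_b = \mu^{-1}(b)$. Let $\cE$ be the direct sum, over $b \in M_\hbar$, of the spaces of smooth $L^{\otimes k}$-valued half-densities on $X_b$, with the $L^2$ inner product. Its elements play the role of distributional sections supported on Bohr-Sommerfeld fibres, and $\Ci(X)$ acts on it by multiplication. As in \cite{Y}, half-densities spare us the choice of a metaplectic structure.

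For $b \in M_\hbar$, let $\sigma_b$ be a parallel section of unit length on $X_b$, multiplied by $|d\theta|^{1/2}$. It is well defined up to a phase.

\begin{definition}
The \emph{quantum Hilbert space} $\cH \subset \cE$ is the span of the orthonormal vectors $\sigma_b$, $b \in M_\hbar$.
\end{definition}

In an adapted chart, the local parallel sections along a fibre are the multiples of $e^{2\pi\ii k\Phi}\fr^{\otimes k}$. So $M_\hbar \cap U$ is $U_\hbar := U \cap \hbar\Z^n$, and $\dim\cH = O(k^n)$. When working in a chart, we fix the phases by
\begin{equation}\label{eq:sigma}
\sigma_y = u_y(x)\, \fr^{\otimes k} |dx|^{1/2}, \qquad y \in U_\hbar.
\end{equation}
A function $\chi$ on $M$ acts on $\cH$ by $\sigma_b \mapsto \chi(b)\sigma_b$.

\subsection{The localized pairing}
Choose a Riemannian metric on $M$, with distance $d$, and a finite cover by adapted charts. Choose $\epsilon > 0$ below the injectivity radius such that each $\epsilon$-ball lies in one of these charts. If $d(b, b') < \epsilon$, lift the shortest geodesic from $b$ to $b'$ to the leaves of $\cQ$. This gives a diffeomorphism $X_b \to X_{b'}$. Together with parallel transport in $L^{\otimes k}$, it defines a unitary map $t_{b'b}$ of $L^{\otimes k}$-valued half-densities. In any adapted chart containing the geodesic, $t_{b'b}$ leaves the expression $h(x)\fr^{\otimes k}|dx|^{1/2}$ unchanged. For $s \in \cE$ and $s' \in \cH$, put
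\[
\langle s, s' \rangle_\loc = \sum_{d(b, b') < \epsilon} \langle t_{b'b} s_b, s'_{b'} \rangle.
\]
In words, each state is spread out to a $\cQ$-polarized section over an $\epsilon$-ball, and $s$ is tested against it. For $f \in \Ci(X)$, define $G_f \in \operatorname{End}\cH$ by $\langle G_f s, s' \rangle = \langle fs, s' \rangle_\loc$.

\subsection{The BKS pairing}
Suppose that $\cQ = \ker d\check{\mu}$ for a Lagrangian fibration $\check{\mu}: X \to \check{M}$, with spaces $\cK \subset \check{\mathcal{E}}^\hbar$. The two families of Bohr-Sommerfeld fibres meet in finitely many points $p$. At each of them, the product of half-densities on $\cP_p$ and $\cQ_p$ is a half-density on $T_pX$. The \emph{BKS pairing} is
\[
\langle s, t \rangle_\BKS = \sum_p \frac{s(p)\, \overline{t(p)}}{|(k\omega_p)^n/n!|^{1/2}}, \qquad s \in \cE, \quad t \in \check{\mathcal{E}}^\hbar.
\]
Define $A_f: \cH \to \cK$ by $\langle A_f s, t \rangle = \langle fs, t \rangle_\BKS$. The \emph{BKS map} is $B = A_1^*$.

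\section{Fibrewise Fourier Estimates}\label{sec:fourier}
We write $A \equiv A'$ if $\lVert A - A' \rVert = O(\hbar^\infty)$. Since $\dim\cH = O(k^n)$, it is enough to check this uniformly on matrix entries. For a formal series $a = \sum_r \hbar^r a_r$ and a linear assignment of operators such as $\Op$ below, $A \sim \Op(a)$ means that $\lVert A - \sum_{r \leq N} \hbar^r \Op(a_r) \rVert = O(\hbar^{N+1})$ for all $N$. Put $\langle m \rangle = 1 + |m|$. An adapted chart is fixed throughout this section.

\subsection{The flat operators}
For $a$ supported over $U$, define the local version of (\ref{eq:LY}) by
\[
\Op(a)\sigma_y = \sum_{y' \in U_\hbar} \widehat{a}_{k(y' - y)}(y)\, \sigma_{y'} \quad (y \in U_\hbar), \qquad \Op(a)\sigma_b = 0 \quad (b \notin U).
\]
Rapid decay of Fourier coefficients shows that $(1 - \chi)\Op(a) \equiv 0$ whenever $\chi \in \Ci(M)$ equals $1$ near $\mu(\supp a)$. The next lemma is essentially the flat theory of \cite{LY1}; see also \cite[Section 3]{Y}.

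\begin{lemma}\label{lem:flat}
Let $a, b$ be supported over $U$. Then $\lVert \Op(a) \rVert = O(1)$, and:
\begin{enumerate}
\item $\Op(a)\Op(b) \sim \Op(a \# b)$;
\item $\Op(\bar{a})^* \sim \Op(e^{\hbar\partial'_j D_j} a)$;
\item $\hbar^n \tr\Op(a) = \int a \, d\theta\, dy + O(\hbar^\infty)$;
\item $\liminf_{\hbar \to 0^+} \lVert \Op(a) \rVert \geq \sup |a|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose the $(y + \hbar m, y)$ entries of a matrix are bounded by $c_m$. As a sum of weighted shifts, it has norm at most $\sum_m c_m$. Extend $\widehat{a}_m$ by zero to $\R^n$. Each of its derivatives is $O(\langle m \rangle^{-\nu})$ for every $\nu$, so $\Op(a)$ is uniformly bounded.

The $(y + \hbar m, y)$ entries of the left sides of (1) and (2) are
\[
\sum_q \widehat{a}_{m-q}(y + \hbar q)\, \widehat{b}_q(y) \qquad \text{and} \qquad \widehat{a}_m(y + \hbar m).
\]
Taylor expansion to order $N$ gives the entries of the right sides. The remainders are bounded by $C\hbar^{N+1} \sum_q \langle m - q \rangle^{-n-1} \langle q \rangle^{-n-1}$ and $C\hbar^{N+1} \langle m \rangle^{-n-1}$, and both bounds are summable in $m$. Statement (3) is Poisson summation for $\widehat{a}_0$.

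For (4), fix $y_0 \in U$ and choose $y_\hbar \in U_\hbar$ tending to $y_0$. For fixed $p, q$, the $(y_\hbar + \hbar p, y_\hbar + \hbar q)$ entry of $\Op(a)$ tends to $\widehat{a}_{p-q}(y_0)$. This is the matrix of multiplication by $a(\cdot, y_0)$ on $L^2(\T, d\theta)$. Testing on trigonometric polynomials gives $\liminf \lVert \Op(a) \rVert \geq \sup |a(\cdot, y_0)|$.
\end{proof}

\subsection{Transported Bohr-Sommerfeld states}
In the model $\Phi = x \cdot y$, the functions $u_y$ are Fourier modes. The next two lemmas replace Fourier inversion and orthogonality.

\begin{lemma}\label{lem:synthesis}
Let $a$ be supported over $U$. For each $N$, uniformly in $x \in \T$ and $y \in U_\hbar$,
\[
\sum_{y' \in U_\hbar} \widehat{a}_{k(y' - y)}(y)\, u_{y'}(x) = u_y(x) \sum_{r \leq N} \hbar^r (S_r a)(x, y) + O(\hbar^{N+1}).
\]
\end{lemma}
\begin{proof}
Both sums vanish unless $y \in \mu(\supp a)$. Let $y + \hbar m \in U$ and $0 \leq t \leq \hbar$. Then $t|m|$ is at most the diameter of $U$, so (\ref{eq:h}) gives
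\[
|\psi_m^{(j)}(t)| \leq C_j \left( |m|^{j+1} + t|m|^{j+2} \right) \leq C'_j \langle m \rangle^{2j} \qquad (j \geq 1).
\]
Since $\psi_m$ is real, it follows that $|h_m^{(N+1)}(t)| \leq C \langle m \rangle^{2N+2}$. Therefore
\[
\frac{u_{y + \hbar m}}{u_y} = \sum_{r \leq N} \hbar^r S_r e_m + O\left( \hbar^{N+1} \langle m \rangle^{2N+2} \right).
\]
Multiply by $\widehat{a}_m(y)$ and sum over these $m$. The remainders add up to $O(\hbar^{N+1})$. The omitted $m$ satisfy $|m| \geq ck$ for a fixed $c > 0$, so they contribute $O(\hbar^\infty)$ to $S_r a = \sum_m \widehat{a}_m S_r e_m$. Finally, $|u_y| = \rho^{1/2}$ is bounded.
\end{proof}

Let $S^* = \sum_r \hbar^r S_r^*$ be the fibrewise formal adjoint of $S$ for the Hermitian product of $L^2(\T, d\theta)$.

\begin{lemma}\label{lem:gram}
Let $f \in \Ci(X)$. For all $N$ and $\nu$, uniformly in $m \in \Z^n$ and in $y$ with $y, y + \hbar m \in U$,
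\begin{equation}\label{eq:gram}
\int_\T f(x, y)\, u_y \overline{u_{y + \hbar m}} \, dx = \sum_{r \leq N} \hbar^r \widehat{(S_r^* f)}_m(y) + O\left( \hbar^{N+1} \langle m \rangle^{-\nu} \right).
\end{equation}
In particular, the integral is $O(\langle m \rangle^{-\nu})$. Moreover $S^*1 = 1 - \hbar^2\gamma + O(\hbar^3)$.
\end{lemma}
\begin{proof}
We use the change of variables known in pseudodifferential theory as Kuranishi's trick. We have $\Phi(x, y + z) - \Phi(x, y) = z \cdot \Theta(x, y, y + z)$. By Lemma \ref{lem:chart}(3), the integral equals
\[
\int_\T F(\Theta, y, \hbar m)\, e^{-2\pi\ii m \cdot \Theta} \, d\Theta, \qquad F(\Theta, y, z) = f(x, y)\, \frac{\sqrt{\rho(x, y)\rho(x, y + z)}}{\det\partial_x\Theta(x, y, y + z)},
\]
where $x$ is expressed in terms of $(\Theta, y, z)$. All derivatives of $F$ are bounded. So the Fourier coefficients of each $z$-derivative of $F$ decay rapidly, uniformly in $(y, z)$. Taylor expansion in $z$ now gives an expansion with the stated remainder.

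To identify its coefficients, fix $m$ and $y$. As $|u_y|^2 dx = d\theta$, the integral equals $\int f\, \overline{T_m 1} \, d\theta$. Its Taylor series in $\hbar$ is $\int f\, \overline{Se_m} \, d\theta = \widehat{(S^*f)}_m$. This proves (\ref{eq:gram}).

Now let $f = 1$. Put $J(t) = \partial_x\theta(x, y + tz)$, $J_1 = J'(0)J(0)^{-1}$ and $J_2 = J''(0)J(0)^{-1}$. Since $\partial_x\Theta = \int_0^1 J(t) \, dt$, we have, modulo $O(|z|^3)$,
\begin{align*}
\log\det\partial_x\Theta &= \ell + \tfrac12\tr J_1 + \tfrac16\tr J_2 - \tfrac18\tr J_1^2, \\
\ell(x, y + z) &= \ell + \tr J_1 + \tfrac12\tr J_2 - \tfrac12\tr J_1^2.
\end{align*}
Hence $\log F = \tfrac{1}{12}\tr J_2 - \tfrac18\tr J_1^2 + O(|z|^3)$. The entries of $J_1$ are $z^i\Gamma^b_{ia}$, and $\tr J_2 - \tr J_1^2 = z^iz^j\partial_i\partial_j\ell$. Thus
\[
F = 1 + z^iz^j q_{ij} + O(|z|^3), \qquad q_{ij} = \tfrac{1}{12}\partial_i\partial_j\ell - \tfrac{1}{24}\Gamma^b_{ia}\Gamma^a_{jb}.
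\]
As $\Theta = \theta + O(|z|)$, we may evaluate $q_{ij}$ at the point with angle coordinate $\Theta$. Comparing with (\ref{eq:gram}) gives $S_1^*1 = 0$ and $S_2^*1 = D_iD_jq_{ij}$.

Put $W = \Gamma^a_{jb}\,\partial^j\Ric^b_a$. By (\ref{eq:ids}) and the identity $\partial^i\Gamma^b_{ia} = \Ric^b_a$,
\begin{align*}
\partial^i\partial^j\partial_i\partial_j\ell &= \partial^i\left( \partial_i\kappa + \Gamma^j_{ib}\Ric^b_j \right) = \Box\kappa + |\Ric|^2 + W, \\
\partial^i\partial^j\left( \Gamma^b_{ia}\Gamma^a_{jb} \right) &= 2W + |\Ric|^2 + |R|^2.
\end{align*}
The terms with $W$ cancel in $\partial^i\partial^jq_{ij}$, and we obtain $D_iD_jq_{ij} = -\tfrac{1}{4\pi^2}\partial^i\partial^jq_{ij} = -\gamma$.
\end{proof}

\section{Berezin-Toeplitz Quantization on Lagrangian Fibrations}\label{sec:bt}

\subsection{Construction of the Toeplitz operators}
We first show that the localized pairing is nondegenerate on $\cH$. In an adapted chart $U$, put $u_{b'} = 0$ for $b' \in M_\hbar \setminus U$.

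\begin{proposition}\label{prop:G}
Let $U$ be an adapted chart, $K \subset U$ be compact, and $f \in \Ci(X)$. Uniformly in $y \in K \cap M_\hbar$ and $b' \in M_\hbar$,
\begin{equation}\label{eq:entries}
\langle G_f\sigma_y, \sigma_{b'} \rangle = \int_\T f(x, y)\, u_y \overline{u_{b'}} \, dx + O(\hbar^\infty).
\end{equation}
If $f$ is supported over $U$, then $G_f \sim \Op(S^*f)$. Furthermore, $G_1 = \Id + O(\hbar^2)$.
\end{proposition}
\begin{proof}
Choose $0 < \eta < \epsilon$ such that the $\eta$-balls centred in $K$ lie in $U$. If $d(y, b') < \eta$, then (\ref{eq:entries}) holds with no error, by (\ref{eq:sigma}). Suppose $d(y, b') \geq \eta$. Each of the two terms is then either zero or an integral as in Lemma \ref{lem:gram}, taken in $U$ or in one of the finitely many fixed charts. In these integrals $|m| \geq c\eta k$ for a fixed $c > 0$, so both terms are $O(\hbar^\infty)$.

The second assertion follows from (\ref{eq:entries}), (\ref{eq:gram}) and the weighted shift bound in the proof of Lemma \ref{lem:flat}. For $\chi \in \Ci_c(U)$ we have $S^*\chi = \chi\, S^*1$ and $\Op(\chi) = \chi$. So $G_\chi = \chi + O(\hbar^2)$, and we sum over a partition of unity on $M$.
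\end{proof}

Fix $k_0$ such that $\lVert G_1 - \Id \rVert \leq \tfrac12$ for $k \geq k_0$.

\begin{definition}
For $k \geq k_0$ and $s \in \cE$, let $\Pi s$ be the unique element of $\cH$ such that $\langle s - \Pi s, s' \rangle_\loc = 0$ for all $s' \in \cH$. The \emph{Toeplitz operator} of $f \in \Ci(X)$ is
\[
Q_f: \cH \to \cH, \qquad Q_f s = \Pi(fs) = G_1^{-1}G_f s.
\]
\end{definition}

The map $\Pi$ is a projection onto $\cH$. We have $Q_1 = \Id$, and $Q_{f\chi} = Q_f \circ \chi$ for $\chi \in \Ci(M)$.

\begin{proposition}\label{prop:local}
If $f$ is supported over an adapted chart $U$, then $Q_f \sim \Op(Ef)$.
\end{proposition}
\begin{proof}
Fix $N$ and put $a = \sum_{r \leq N} \hbar^r E_r f$. Apply Lemma \ref{lem:synthesis} to each $E_r f$. Since $SE = \Id$, we obtain
\begin{equation}\label{eq:expand}
\sum_{y' \in U_\hbar} \widehat{a}_{k(y' - y)}(y)\, u_{y'}(x) = f(x, y)\, u_y(x) + O(\hbar^{N+1}).
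\end{equation}
Let $K \subset U$ be a compact neighbourhood of $\mu(\supp f)$. Both $G_f$ and $\Op(a)$ annihilate $\sigma_b$ for $b \notin \mu(\supp f)$. For $y \in \mu(\supp f)$, the terms with $y' \notin K$ are $O(\hbar^\infty)$, both in (\ref{eq:expand}) and in $\Op(a)\sigma_y$.

Integrate (\ref{eq:expand}) against $\overline{u_{b'}}$ and apply (\ref{eq:entries}) on both sides. We find that all entries of $G_1\Op(a) - G_f$ are uniformly $O(\hbar^{N+1})$. Hence $\lVert \Op(a) - Q_f \rVert = O(\hbar^{N+1-n})$. To remove the loss, use this estimate with $N + n$ in place of $N$, and recall that each $\Op(E_r f)$ is uniformly bounded.
\end{proof}

By a partition of unity, $\lVert Q_f \rVert = O(1)$ for every $f$. Also, modulo $O(\hbar^\infty)$, the operator $Q_f$ depends neither on the metric nor on $\epsilon$. Formula (\ref{eq:expand}) gives its intrinsic meaning: to all orders in $\hbar$, the states $Q_f\sigma_y$ and $f\sigma_y$ have the same pairing with every $\cQ$-polarized section over $U$.

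\subsection{Norm estimations}

\begin{lemma}\label{lem:unique}
For $f \in \Ci(X)$, we have $\liminf \lVert Q_f \rVert \geq \sup |f|$. Hence a family of operators has at most one expansion $A \sim Q_g$ with $g \in \Ci(X)[[\hbar]]$.
\end{lemma}
\begin{proof}
Let $0 \leq \chi \leq 1$ be supported in an adapted chart. Then $\lVert Q_f \rVert \geq \lVert Q_{f\chi} \rVert = \lVert \Op(f\chi) \rVert + O(\hbar)$, and Lemma \ref{lem:flat}(4) applies. For the second claim, apply the first to the leading coefficient of the difference of two expansions.
\end{proof}

\begin{proposition}\label{prop:adjoint}
There is a formal differential operator $\cF = \Id + \tfrac{\hbar}{2\pi\ii}\Box + O(\hbar^2)$ on $X$ such that $(Q_{\bar{f}})^* \sim Q_{\cF f}$ for all $f \in \Ci(X)$.
\end{proposition}
\begin{proof}
In an adapted chart, put $\bar{E}f = \overline{E\bar{f}}$ and $\cF = S \circ e^{\hbar\partial'_jD_j} \circ \bar{E}$. For $f$ supported over the chart, the expansion follows from Proposition \ref{prop:local} and Lemma \ref{lem:flat}(2). By Lemma \ref{lem:unique}, the local operators agree on overlaps, and a partition of unity gives the general case. By (\ref{eq:S1}) and (\ref{eq:ids}), $\cF_1 = 2S_1 + \partial'_jD_j = \tfrac{1}{2\pi\ii}\Box$.
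\end{proof}

\begin{theorem}
($=$ Theorem \ref{thm:1}) The estimate (\ref{eq:main}) holds for the star product of Proposition \ref{prop:star} and for no other, and $\lVert Q_f \rVert \to \sup |f|$.
\end{theorem}
\begin{proof}
We first fix $f, g$ and show that $Q_fQ_g \sim Q_{f \star g}$. By linearity, we may assume that $g$ is supported over an adapted chart $U$. Take $\chi \in \Ci_c(U)$ equal to $1$ near $\mu(\supp g)$. Proposition \ref{prop:local} gives $(1 - \chi)Q_g \equiv 0$, so $Q_fQ_g \equiv Q_{f\chi}Q_g$. By Proposition \ref{prop:local}, Lemma \ref{lem:flat}(1) and (\ref{eq:equiv}),
\[
Q_{f\chi}Q_g \sim \Op\big( E(f\chi) \,\#\, Eg \big) = \Op\big( E((f\chi) \star g) \big) = \Op\big( E(f \star g) \big).
\]
Each coefficient of $f \star g$ is supported over $U$, so one more use of Proposition \ref{prop:local} proves the claim.

Now fix $N$. For $k \geq k_0$ and unit vectors $s, s' \in \cH$, consider the continuous bilinear forms
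\[
(f, g) \mapsto \hbar^{-N-1} \big\langle (Q_fQ_g - Q_{f \star_N g})s, s' \big\rangle
\]
on the Fr\'echet space $\Ci(X)$. We have shown that this family is pointwise bounded. By the Banach-Steinhaus theorem for bilinear forms on Fr\'echet spaces, it is equicontinuous. This is (\ref{eq:main}).

Finally, let $\lambda > \sup |f|$ and $h = (\lambda^2 - |f|^2)^{1/2}$. Proposition \ref{prop:adjoint} and (\ref{eq:main}) give
\[
Q_f^*Q_f + Q_h^*Q_h = \lambda^2\, \Id + O(\hbar).
\]
So $\limsup \lVert Q_f \rVert \leq \lambda$. Lemma \ref{lem:unique} provides the lower bound and the uniqueness of $\star$.
\end{proof}

\subsection{Comparison with the BKS pairing}
In this subsection, $\cQ = \ker d\check{\mu}$ for a Lagrangian fibration $\check{\mu}$. Every fibre of $\mu$ meets every fibre of $\check{\mu}$, possibly several times, so $A_f$ is not local in any sense. Locality returns after summing over the Bohr-Sommerfeld fibres of $\check{\mu}$.

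\begin{proposition}\label{prop:poisson}
For all $f \in \Ci(X)$, we have $A_1^*A_f \equiv G_f$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:chart} with the polarizations exchanged. By linearity, we may assume that $f$ is supported in one of the resulting charts $\check{\mu}^{-1}(V) \cong \T \times V$. Denote its coordinates by $(w, v)$ and its data by $\check{\fr}, \check{\Phi}, \check{\theta}, \check{\rho}$. Then $\mu(w, v) = \varpi(w)$, where $\varpi: \R^n \to M$ is a periodic local diffeomorphism. It induces a finite covering $\T \to M$.

The fibrewise half-density $|d\theta|^{1/2}$ equals $\alpha(w, v)|dv|^{1/2}$, with $\alpha$ smooth, positive and independent of $k$. The frame $\check{\fr}$ is parallel along $\cP$. So on the sheet $\{w\} \times V$ of $X_b$,
\[
\sigma_b = c_w\, \alpha(w, v)\, \check{\fr}^{\otimes k}|dv|^{1/2},
\]
where $c_w$ is a constant of modulus one, periodic in $w$. Also $\check{\sigma}_v = e^{2\pi\ii k\check{\Phi}}\check{\rho}^{1/2}\, \check{\fr}^{\otimes k}|dw|^{1/2}$ and $|\omega^n/n!| = \check{\rho}\, |dw\, dv|$. Put $\Lambda_b = \varpi^{-1}(b) \cap [0, 1)^n$. For $v \in V \cap \hbar\Z^n$, we obtain
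\[
\langle f\sigma_b, \check{\sigma}_v \rangle_\BKS = \hbar^{n/2} \sum_{w \in \Lambda_b} c_w\, (f\alpha)(w, v)\, e^{-2\pi\ii k\check{\Phi}(w, v)}.
\]
Multiply by the conjugate of $\langle \sigma_{b'}, \check{\sigma}_v \rangle_\BKS$ and sum over $v$. We use Poisson's formula
\[
\hbar^n \sum_{v \in \hbar\Z^n} H(v) = \sum_{l \in \Z^n} \int H(v)\, e^{2\pi\ii k l \cdot v} \, dv, \qquad H \in \Ci_c(V),
\]
and the identity $\check{\Phi}(w' + l, v) = \check{\Phi}(w', v) + l \cdot v$. They give
\begin{equation}\label{eq:unfold}
\langle A_1^*A_f\sigma_b, \sigma_{b'} \rangle = \sum_{w \in \Lambda_b} \; \sum_{w' \in \varpi^{-1}(b')} c_w \overline{c_{w'}}\, \mathcal{I}(w, w'),
\end{equation}
where $w'$ now runs over all preimages in $\R^n$, and
\[
\mathcal{I}(w, w') = \int_V (f\alpha)(w, v)\, \alpha(w', v)\, e^{2\pi\ii k(\check{\Phi}(w', v) - \check{\Phi}(w, v))} \, dv.
\]

The maps $\check{\theta}(\cdot, v)$ lift a compact family of diffeomorphisms of $\T$, so they are uniformly bi-Lipschitz on $\R^n$. Hence the $v$-gradient of $\check{\Phi}(w', v) - \check{\Phi}(w, v)$ has length at least $c|w - w'|$. Each $v$-derivative of this difference is $O(|w - w'|)$, because $\partial_w\check{\Phi}$ is periodic in $w$. Integration by parts therefore gives
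\[
|\mathcal{I}(w, w')| \leq C_\nu (k|w - w'|)^{-\nu} \qquad \text{for all } \nu \text{ and all } w \neq w'.
\]
Pull back the metric of $M$ by $\varpi$. The resulting distance $\tilde{d}$ on $\R^n$ is comparable to the Euclidean one, by periodicity. The set $\varpi^{-1}(b')$ is a union of a fixed number of translates of $\Z^n$. So the terms of (\ref{eq:unfold}) with $\tilde{d}(w, w') \geq \epsilon$ sum to $O(\hbar^\infty)$, uniformly in $b, b'$.

If $d(b, b') \geq \epsilon$, no term remains, and the corresponding entry of $G_f$ is zero. Let $d(b, b') < \epsilon$. As $\epsilon$ is below the injectivity radius, exactly one $w'$ remains for each $w$. It is the endpoint of the lift, starting at $w$, of the shortest geodesic from $b$ to $b'$. Thus the diffeomorphism underlying $t_{b'b}$ sends $(w, v)$ to $(w', v)$, and it preserves $|dv|^{1/2}$. Since $e^{2\pi\ii k\check{\Phi}}\check{\fr}^{\otimes k}$ is parallel in the $w$-directions, parallel transport contributes the factor $e^{2\pi\ii k(\check{\Phi}(w', v) - \check{\Phi}(w, v))}$. So the remaining terms add up exactly to $\langle t_{b'b}(f\sigma_b), \sigma_{b'} \rangle = \langle G_f\sigma_b, \sigma_{b'} \rangle$.
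\end{proof}

Whenever the BKS pairing is perfect, each $s \in \cE$ has a unique projection $\Pi^\BKS s \in \cH$ such that $\langle s - \Pi^\BKS s, t \rangle_\BKS = 0$ for all $t \in \cK$. Following \cite{LY1}, put
\[
Q^\BKS_f s = \Pi^\BKS(fs) = A_1^{-1}A_f s.
\]

\begin{theorem}
($=$ Theorem \ref{thm:2}) For large $k$, the map $B$ is invertible and $BB^* = \Id + O(\hbar^2)$. Moreover $Q^\BKS_f \equiv Q_f$ and $B\check{Q}_fB^{-1} \sim Q_{\cF f}$, and $\cF$ is an isomorphism from $\check{\star}$ to $\star$.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:poisson} and \ref{prop:G},
\begin{equation}\label{eq:BB}
BB^* = A_1^*A_1 \equiv G_1 = \Id + O(\hbar^2).
\end{equation}
Exchanging the polarizations replaces $B$ by $B^*$, so also $B^*B = \Id + O(\hbar^2)$. Hence $B$ is invertible for large $k$, and $B, B^{-1}$ are uniformly bounded. Then
\[
Q^\BKS_f = (A_1^*A_1)^{-1}A_1^*A_f \equiv G_1^{-1}G_f = Q_f.
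\]
The Banach-Steinhaus argument above now gives (\ref{eq:main}) for $Q^\BKS$, after increasing $k_0$.

For $s \in \cH$ and $t \in \cK$,
\[
\langle s, \check{Q}^\BKS_f t \rangle_\BKS = \langle s, ft \rangle_\BKS = \langle \bar{f}s, t \rangle_\BKS = \langle Q^\BKS_{\bar{f}} s, t \rangle_\BKS.
\]
This says that $B\check{Q}^\BKS_fB^{-1} = (Q^\BKS_{\bar{f}})^*$. Proposition \ref{prop:adjoint} then gives $B\check{Q}_fB^{-1} \sim Q_{\cF f}$. Finally, expand both sides of $(Q_{\bar{f}})^*(Q_{\bar{g}})^* = (Q_{\bar{g}}Q_{\bar{f}})^*$. By Lemma \ref{lem:unique}, we get $\cF f \star \cF g = \cF(f \,\check{\star}\, g)$.
\end{proof}

\subsection{Traces and unitarity}
In an adapted chart, define $\tau$ by $S^*\bar{\tau} = 1$, that is, $\bar{\tau} = E^*1$. By Lemma \ref{lem:gram}, $\tau = 1 + \hbar^2\gamma + O(\hbar^3)$.

\begin{theorem}
($=$ Theorem \ref{thm:3}) The series $\tau$ is globally defined. The expansion of $\tr Q_f$ is $\hbar^{-n}\int_X f\tau\, \omega^n/n!$, and it is a trace for $\star$. If $\cQ$ comes from a Lagrangian fibration, then $(BB^*)^{-1} \sim Q_{\bar{\tau}}$ and $\hbar^{-2}\lVert BB^* - \Id \rVert \to \sup |\gamma|$. If in addition $n = 1$, then $\gamma = 0$ if and only if $R = 0$.
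\end{theorem}
\begin{proof}
Let $f$ be supported over an adapted chart. We have $|\tr A| \leq Ck^n\lVert A \rVert$ for every operator $A$ on $\cH$. So Proposition \ref{prop:local} and Lemma \ref{lem:flat}(3) show that $\hbar^n\tr Q_f$ has the expansion
\[
\int Ef \, d\theta\, dy = \int f\, \overline{E^*1} \, d\theta\, dy = \int_X f\tau\, \frac{\omega^n}{n!}.
\]
Since $\tr Q_f$ does not depend on the chart, the local series $\tau$ agree on overlaps. The formula extends to all $f$ by linearity. The trace property follows from $\tr(Q_fQ_g) = \tr(Q_gQ_f)$ and Theorem \ref{thm:1}.

For $\chi \in \Ci_c(U)$ we have $S^*(\chi\bar{\tau}) = \chi$. Proposition \ref{prop:G} thus gives $\chi \sim G_{\chi\bar{\tau}}$. Summing over a partition of unity gives $\Id \sim G_{\bar{\tau}}$, and hence $G_1^{-1} \sim Q_{\bar{\tau}}$. If $\cQ$ comes from a fibration, (\ref{eq:BB}) turns this into $(BB^*)^{-1} \sim Q_{\bar{\tau}}$. In particular $BB^* = \Id - \hbar^2Q_\gamma + O(\hbar^3)$, and Theorem \ref{thm:1} gives the limit.

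Now let $n = 1$, with both polarizations coming from fibrations. Then $R = \Ric = \kappa$ and $\gamma = \Box\kappa/(48\pi^2)$, so flatness implies $\gamma = 0$. Conversely, suppose $\Box\kappa = 0$. Then $\partial_1\kappa$ is constant on each fibre of $\mu$. By (\ref{eq:ids}),
\[
\partial_1\kappa = \partial^1\left( \partial_1\partial_1\ell - \tfrac12(\partial_1\ell)^2 \right),
\]
which has mean zero on each fibre. So $\partial_1\kappa = 0$, that is, $\kappa$ is constant along $\cQ$.

In any product coordinates with $\omega = \rho\, dy \wedge dx$, we have $\Box = \rho^{-1}\partial_x\partial_y$ and $\kappa = \Box\log|\rho|$. Exchanging the polarizations therefore changes only the signs of $\Box$ and $\kappa$. The same argument, applied to $\check{\mu}$, shows that $\kappa$ is constant along $\cP$. Thus $\kappa$ is constant. As $\kappa = \partial^1\partial_1\ell$ has mean zero on a fibre, it vanishes.
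\end{proof}

\appendix

\section{Examples of Transversal Real Polarizations}\label{app:examples}

\subsection{Tori}\label{sub:tori}
Let $\phi$ be a real function on $\T \times \T$ such that $\rho = \det(\Id + \partial_x\partial_y\phi) > 0$. Put $\Phi = x \cdot y + \phi$ and $\omega = \sum \partial_{x^i}\partial_{y^j}\Phi \, dy^j \wedge dx^i$. Both projections of $\T \times \T$ are Lagrangian fibrations. Define $L$ by a frame $\fr$ over $\T \times \R^n$, with the connection of Lemma \ref{lem:chart}(2) and the identification
\[
\fr(x, y + l) = e^{-2\pi\ii l \cdot x}\fr(x, y), \qquad l \in \Z^n.
\]
The states of $\cK$ are $\check{\sigma}_x = \rho^{1/2}\fr^{\otimes k}|dy|^{1/2}$, and
\begin{equation}\label{eq:dft}
\langle f\sigma_y, \check{\sigma}_x \rangle_\BKS = \hbar^{n/2} f(x, y) \sqrt{\rho(x, y)}\; e^{2\pi\ii k\Phi(x, y)}, \qquad x, y \in \hbar\Z^n/\Z^n.
\end{equation}

For $\phi = 0$, expanding $f$ in (\ref{eq:dft}) shows that $Q^\BKS_f$ is the operator (\ref{eq:LY}) for every $k$. Here $S = \Id$, so $\star$ is (\ref{eq:flat}), $\tau = 1$ and $\cF = e^{\hbar\Box/(2\pi\ii)}$. This recovers the results of \cite{LY1}.

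For $n = 1$ and $\phi = \tfrac{1}{8\pi^2}\sin 2\pi x\, \sin 2\pi y$, we get $\rho = 1 + \tfrac12\cos 2\pi x\, \cos 2\pi y$, and $\kappa$ is not identically zero. So no finite cover of this example is isomorphic to a torus with a constant symplectic form and two linear polarizations. By Theorem \ref{thm:3}, $\lVert BB^* - \Id \rVert$ has order exactly $\hbar^2$.

\subsection{Non-compact leaves}
Let a group of maps $y \mapsto Ay + c$, with $A \in \mathrm{GL}_n(\Z)$ and $c \in \Z^n$, act freely, properly and cocompactly on $\R^n$. Let it act on $\T \times \R^n \times \mathbb{C}$ by
\[
(x, y, \xi) \mapsto \left( {}^tA^{-1}x,\; Ay + c,\; e^{2\pi\ii c \cdot {}^tA^{-1}x}\xi \right).
\]
This action preserves the connection $d - 2\pi\ii\, y \cdot dx$. The quotient is a prequantized Lagrangian fibration, with transversal polarization $\ker dx$. The maps $(y^1 + 1, y^2)$ and $(y^1 + y^2, y^2 + 1)$ produce the Kodaira-Thurston manifold, which is not finitely covered by a torus. Theorem \ref{thm:1} applies to it. It still applies after moving $\ker dx$ by any symplectomorphism sufficiently $\mathcal{C}^1$-close to the identity.

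\section{Degenerate BKS Pairings at a Fixed Level}\label{app:degenerate}
The threshold for $k$ in Theorem \ref{thm:2} has to depend on the geometry.

\begin{proposition}
For each $k \geq 6$, there is an example as in Subsection \ref{sub:tori}, with $n = 1$, whose BKS pairing at level $k$ is degenerate.
\end{proposition}
\begin{proof}
Let $(z_0, \dots, z_5) = (1, 1, 1, 1, -1, 1)$. We claim that for each real $t$ there are $r_0, \dots, r_5 > 0$ with $\sum_j r_jz_je^{\ii jt} = 0$. By Stiemke's alternative, finitely many vectors in a real vector space satisfy a linear relation with strictly positive coefficients, unless some linear functional is nonnegative on all of them and positive on one. So let $\lambda$ be a real linear functional on $\mathbb{C}$, put $c_j = \lambda(e^{\ii jt})$, and suppose $z_jc_j \geq 0$ for all $j$. We have
\[
c_{j-1} + c_{j+1} = 2c_j\cos t.
\]
If $\cos t \leq 0$, the cases $j = 1, 2$ force $c_0 = c_1 = 0$. If $\cos t > 0$, the case $j = 4$ forces $c_3 = c_4 = 0$. Either way, the recurrence makes all $c_j$ vanish. This proves the claim.

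For $0 \leq i < k$, let $r_{ij}$ be such weights for $t = 2\pi i/k$, rescaled to lie in $(0, 1]$. Choose a real function $\eta$ on $\R/\Z$, supported in $(-\tfrac{1}{2k}, \tfrac{1}{2k})$, with $\eta(0) = 0$, $\eta'(0) = 1$ and $|\eta'| \leq 1$. Put
\[
\phi(x, y) = \sum_{i=0}^{k-1} \sum_{j=0}^{5} (r_{ij}^2 - 1)\, \eta(x - i/k)\, \eta(y - j/k).
\]
The summands have disjoint supports, so $\rho = 1 + \partial_x\partial_y\phi > 0$. At the points $(i/k, j/k)$ with $j \leq 5$, we have $\phi = 0$ and $\rho = r_{ij}^2$. By (\ref{eq:dft}), the nonzero state $\sum_{j \leq 5} z_j\sigma_{j/k}$ pairs to zero with every $\check{\sigma}_{i/k}$.
\end{proof}

\end{document}
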